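# The sharp logarithmic threshold for the one-dimensional cubic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Guo proved that the cubic NLS on the line is well-posed on a unit time interval for small data in an Orlicz modulation space modelled on $|\hat f(\xi)|\sim(\log|\xi|)^{-\gamma}$, provided $\gamma>2$. We show that the threshold is exactly $\gamma=1$. For $\gamma>1$ we prove global well-posedness for all data, with bounds uniform in time. For $\gamma=1$ we prove the same in a uniform neighbourhood of the Schwartz class. For $\gamma<1$ the defocusing equation exhibits instantaneous norm inflation.

## 1. Introduction

We consider
$$iu_t+u_{xx}=2\mu|u|^2u,\qquad u(0)=f,\qquad x\in\mathbb R,\quad \mu=\pm1. \tag{1}$$
Up to normalisation, the defocusing case $\mu=1$ is the equation of [G]. Schwartz data give global Schwartz solutions.

We use the unitary Fourier transform and put $b_n(f)=\|\hat f\|_{L^2([n,n+1))}$, so that $\|f\|_{M_{2,p}}=\|b(f)\|_{\ell^p}$. With $L(N)=1+\log N$ and $\gamma>0$, define
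$$[c]_\gamma=\sup_{E\subset\mathbb Z,\ 0<|E|<\infty}L(|E|)^\gamma\Big(\frac1{|E|}\sum_{n\in E}|c_n|^2\Big)^{1/2},\qquad \|f\|_{\mathcal M_\gamma}=[b(f)]_\gamma .$$
By Lemma 3 below, $\mathcal M_\gamma$ is Guo's space $\ell^\Phi L^2$, where $\Phi(x)=\exp(-x^{-1/\gamma}+C_\gamma x)$. For $2\le p<\infty$,
$$L^2\subset M_{2,p}\subset\mathcal M_\gamma\subset M_{2,\infty}\subset H^{-1}.$$
The space $\mathcal M_\gamma$ contains the datum with $\hat f(\xi)=\log^{-\gamma}(2+|\xi|)$, which lies in no $H^s$ with $s>-\frac12$. We write $\mathcal M^0_\gamma$ for the closure of the Schwartz class $\mathcal S$ in $\mathcal M_\gamma$.

### Previous results

* Grünrock [Gr] proved local well-posedness in $\mathcal FL^p$, $1<p<\infty$.
* Guo [G] proved local well-posedness in $M_{2,p}$, $2\le p<\infty$. He also proved well-posedness on $[0,1]$ for **small** data in $\mathcal M_\gamma$ with **$\gamma>2$**, and almost global existence in a smaller class.
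* Killip–Vişan–Zhang [KVZ] and Koch–Tataru [KT] proved a priori bounds in $H^s$ down to $s>-\frac12$. The paper [KVZ] also gives a priori bounds, without well-posedness, in logarithmic refinements of $H^{-1/2}$.
* Oh–Wang [OW] proved global well-posedness in $M_{2,p}$, $2\le p<\infty$. They raised the question of global behaviour in Guo's Orlicz space.
* Harrop-Griffiths–Killip–Vişan [HKV] proved global well-posedness in $H^s$ for all $s>-\frac12$. This covers none of the spaces $\mathcal M_\gamma$.
* Kishimoto [Ki, Appendix B] proved norm inflation in logarithmically modified critical spaces. As he notes, those spaces are not contained in $M_{2,\infty}$.

There are also results for critical data with a periodic structure [BLTV] and for bounded non-decaying data [Kl]. To my knowledge, Guo's theorem has remained the best result in $\mathcal M_\gamma$.

### New results

Fix an even $\varphi\in C_c^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Write $u^R=\varphi(D_x/R)u$.

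**Theorem 1.** *Let $\mu=\pm1$. There is an absolute constant $\varepsilon_*>0$ with the following property. Let $\mathcal B$ be either*

* *(A) an open ball of any radius about $0$ in $\mathcal M_\gamma$, where $\gamma>1$; or*
* *(B) the open ball of radius $\varepsilon_*$ about any Schwartz function in $\mathcal M_\gamma$, where $\gamma=1$.*

*Then the solution map extends uniquely from $\mathcal B\cap\mathcal S$ to a map $\mathcal B\to C(\mathbb R;H^{-1})$ that is continuous for the $H^{-1}$ topology, locally uniformly in time. The solution $u$ with datum $f$ does not depend on the choice of $\mathcal B$, and it has the following properties.*

1. *The limit $|u|^2u:=\lim_{R\to\infty}|u^R|^2u^R$ exists in distributions, and (1) holds.*
2. *We have $\sup_{f\in\mathcal B}\sup_{t\in\mathbb R}\|u(t)\|_{\mathcal M_\gamma}<\infty$. For $\gamma>1$,*
$$\sup_{t\in\mathbb R}\|u(t)\|_{\mathcal M_\gamma}\le C\|f\|_{\mathcal M_\gamma}\exp\big(C\|f\|_{\mathcal M_\gamma}^{1/(\gamma-1)}\big),\qquad C=C(\gamma).$$
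3. *For every $T$, the map $f\mapsto u$ is Lipschitz and real analytic from $\mathcal B\subset\mathcal M_\gamma$ into the space with norm $\sup_{|t|\le T}\|u(t)\|_{\mathcal M_\gamma}$. If $f\in\mathcal M_\gamma^0$, then $u\in C(\mathbb R;\mathcal M^0_\gamma)$.*

Case (B) includes all small data in $\mathcal M_1$. It also includes all of $\mathcal M_1^0$, for example every $f$ with $\hat f\in L^2_{\rm loc}$ and $\hat f(\xi)=o(1/\log|\xi|)$. Norm continuity in time is asserted only in $\mathcal M^0_\gamma$, since even the free flow is not strongly continuous on $\mathcal M_\gamma$. Uniqueness is meant as in [HKV]. Locally, and after rescaling, $u$ is also the unique fixed point of a contraction, as in [G].

**Theorem 2.**

*(a) Let $\mu=1$. There are Schwartz solutions $u_J$, with $J\to\infty$, such that for every $\gamma>0$*
$$\|u_J(0)\|_{\mathcal M_\gamma}\lesssim_\gamma J^{\gamma-1}\log J,\qquad \inf_{|t|\ge2^{-J/2}}\|u_J(t)\|_{M_{2,\infty}}\gtrsim\sqrt{\log J}.$$
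*Thus instantaneous norm inflation occurs in $\mathcal M_\gamma$ for every $\gamma<1$.*

*(b) Let $\mu=1$. There are Schwartz solutions $v_J$ with $v_J(0)$ bounded in $\mathcal M_1$ and $\sup_t\|v_J(t)\|_{M_{2,\infty}}\to\infty$. Thus Theorem 1(B) fails for balls of large radius.*

*(c) Let $\mu=\pm1$, $0<\gamma<1$ and $t\ne0$. The map $f\mapsto u(t)$ has no $C^3$ extension from a neighbourhood of $0$ in $\mathcal M_\gamma^0$ to $\mathcal M_\gamma$.*

Consequently, **Guo's small-data theorem holds if and only if $\gamma\ge1$**. Likewise, the defocusing equation is globally well-posed in $\mathcal M^0_\gamma$ if and only if $\gamma\ge1$.

Two questions are not settled here. One is local well-posedness for arbitrary large data in the nonseparable space $\mathcal M_1$. The other is mere continuity of the focusing flow for $\gamma<1$.

### Method and credits

Theorem 1 rests on two estimates that hold pointwise in frequency. The Duhamel term and the error in the conservation law are both dominated by a maximal function of the frequency profile (Proposition 6 and Lemma 8).

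The frequency decomposition follows [G]. To avoid logarithmic losses we replace $U^2$ and $V^2$ by a norm with two parts: a maximal-function norm in a moving frame, in the spirit of [KPV, BIKT], and a logarithmically weighted modulation norm. Lemma 5 uses Córdoba–Fefferman orthogonality. The interpretation of the nonlinearity follows Christ [Ch].

The use of Galilean boosts of the determinant of [KVZ] is due to [OW]. Their Hilbert–Schmidt bounds diverge at $\gamma=1$. We use Hilbert's inequality and the cancellation (15) instead. The test in Theorem 2(c) is Bourgain's [B].

We write $\Delta=\partial_x^2$ and $\|\cdot\|_p$ for Lebesgue norms. Implicit constants may depend on $\gamma$.

## 2. Sequences

For a nonnegative sequence $c$ on $\mathbb Z$, let $(c_N^*)_{N\ge1}$ be its nonincreasing rearrangement. Put
$$A_kc(n)=\Big(2^{-k}\sum_{|j-n|\le2^{k+6}}c_j^4\Big)^{1/4},\qquad c^\sharp_n=\sup_{k\ge0}A_kc(n).$$

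**Lemma 3.** *Let $\gamma>0$.*

*(a) $[c]_\gamma\sim\sup_NL(N)^\gamma c_N^*\sim\|c\|_{\ell^\Phi}$.*

*(b) $[c^\sharp]_\gamma\lesssim[c]_\gamma$.*

*(c) Fix $n$ and write $A_k=A_kc(n)$, $B=c_n^\sharp$, $\varepsilon=[c]_1$. Then*
$$A_k\lesssim\min\Big(B,\frac{\varepsilon}{k+1}\Big),\qquad\sum_kA_k^2\lesssim\varepsilon B,\qquad\sum_{0\le l\le k}A_lA_k^2\lesssim\varepsilon^2B. \tag{2}$$

*Proof.* Splitting the sum at $\sqrt N$ gives
$$\sum_{j\le N}L(j)^{-a}\lesssim_aNL(N)^{-a}\qquad(a>0). \tag{3}$$
This proves the first equivalence in (a). If $\sum\Phi(c_n)\le1$, then $c_1^*\lesssim1$ and $N\exp(-(c_N^*)^{-1/\gamma})\le1$, so $c_N^*\lesssim L(N)^{-\gamma}$. Conversely, if $c^*_N\le\theta L(N)^{-\gamma}$ with $\theta$ small, then $\sum\Phi(c_n)\le e^{C_\gamma\theta}\sum_N(eN)^{-\theta^{-1/\gamma}}\le1$.

For (b), normalise $[c]_\gamma=1$ and fix $N$. Write $c=c'+c''$, where $c'$ keeps the $N$ largest entries. Then $(c'')^\sharp\lesssim L(N)^{-\gamma}$, and $\sum(c'_n)^4\lesssim NL(N)^{-4\gamma}$ by (3). By the weak $(1,1)$ Hardy–Littlewood inequality, $(c')^\sharp$ exceeds $CL(N)^{-\gamma}$ at fewer than $N$ points if $C$ is large. Hence $(c^\sharp)_N^*\lesssim L(N)^{-\gamma}$.

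The first bound in (2) follows from (a) and (3). Splitting at $j=\varepsilon/B$ gives
$$\sum_{j\ge1}j^\sigma\min(B,\varepsilon/j)^2\lesssim B^2(\varepsilon/B)^{1+\sigma},\qquad\sigma\in\{0,\tfrac12\}.$$
The case $\sigma=0$ is the second bound. Since $A_l\lesssim(B\varepsilon/(l+1))^{1/2}$, we have $\sum_{l\le k}A_l\lesssim(B\varepsilon(k+1))^{1/2}$. The case $\sigma=\frac12$ then gives the third bound. ∎

In Sections 3–5 we fix $\gamma\ge1$ and $\delta\in[0,1]$, and use the norm
$$\nu(c)=[c]_1+\delta[c]_\gamma,\qquad \nu(f)=\nu(b(f)).$$
It satisfies $[c]_1\le\nu(c)$ and $\nu(c^\sharp)\lesssim\nu(c)$. **All constants below are independent of $\delta$.**

## 3. Function spaces

Choose $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\sum_n\chi(\cdot-n)=1$. Put $\Pi_n=\chi(D_x-n)$. The Galilean maps
$$(\mathcal G_nU)(t,x)=e^{i(nx-n^2t)}U(t,x-2nt)$$
satisfy $\mathcal G_n\mathcal G_a=\mathcal G_{n+a}$ and $\Pi_{n+a}\mathcal G_n=\mathcal G_n\Pi_a$. They commute with the product $u\bar vw$ and with
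$$\mathcal IF=\varphi(t)\int_0^te^{i(t-s)\Delta}F(s)\,ds .$$

For $m\ge0$ let $Q_{\le m}=\varphi(2^{-m}D_t)$ and $Q_{>m}=1-Q_{\le m}$. Let $Q_0=Q_{\le0}$, and $Q_m=Q_{\le m}-Q_{\le m-1}$ for $m\geq1$. Define
$$\|U\|_S=\|U\|_{L^2_xL^\infty_t},\qquad\|U\|_Z=\|U\|_S+\sup_{m\ge0}\,(m+1)2^{m/2}\|Q_mU\|_2 .$$
Convolution with an integrable kernel in $t$ or in $x$ is bounded on $S$, on $Z$ and on $L^2_xL^1_t$. If $U$ has spatial frequencies in $[-1,1]$, then
$$\|U\|_2+\|U\|_{L^\infty_tL^2_x}+\|U\|_\infty\lesssim\|U\|_Z,\qquad\|Q_{>m}U\|_2\lesssim\frac{2^{-m/2}}{m+1}\|U\|_Z. \tag{4}$$

Put $c_n(u)=\|\mathcal G_{-n}\Pi_nu\|_Z$. Our solution space is the Banach space
$$X=\{u\in C_b(\mathbb R;H^{-1}):\ \|u\|_X:=\nu(c(u))<\infty\}.$$
Since $b_n(u(t))\le c_n(u)+c_{n+1}(u)$, we have $\sup_t\nu(u(t))\lesssim\|u\|_X$.

For forcing terms $F\in L^2(\mathbb R^2)$ we use
$$\|F\|_{\mathcal N}=\Big\|\sup_{|t|\le2}\Big|\int_0^tF(s,x)\,ds\Big|\Big\|_{L^2_x},\qquad\|F\|_Y=\sup_{m\ge0}\,(m+1)2^{-m/2}\|Q_mF\|_2 .$$
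Clearly $\|F\|_{\mathcal N}\lesssim\|F\|_2$. Cauchy–Schwarz in the time frequency gives $\|Q_{>m}F\|_{\mathcal N}\lesssim2^{-m/2}\|F\|_2$. Therefore, for every $m$,
$$\|F\|_{\mathcal N}\lesssim\|Q_{\le m}F\|_{L^2_xL^1_t}+2^{-m/2}\|F\|_2. \tag{5}$$

**Lemma 4.** *If $f\in L^2(\mathbb R)$ and $F\in L^2(\mathbb R^2)$ have spatial frequencies in $[-1,1]$, then*
$$\|\varphi(t)e^{it\Delta}f\|_Z\lesssim\|f\|_2,\qquad\|\mathcal IF\|_S\lesssim\|F\|_{\mathcal N},\qquad\|\mathcal IF\|_Z\lesssim\|F\|_{\mathcal N}+\|F\|_Y.$$

*Proof.* We have $H^1_tL^2_x\subset Z$, and $\Delta$ is bounded at these frequencies. This gives the first estimate.

Let $H(t)=\int_0^tF\,ds$. Integration by parts gives
$$\mathcal IF=\varphi H+i\,\mathcal I(\Delta H).$$
The last term has $H^1_tL^2_x$ norm $\lesssim\|H\|_{L^2(|t|\le2)}\lesssim\|F\|_{\mathcal N}$. Also $\|\varphi H\|_S+\|\varphi H\|_2+\|\varphi'H\|_2\lesssim\|F\|_{\mathcal N}$. For $m\ge1$,
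$$2^{m/2}\|Q_m(\varphi H)\|_2\lesssim2^{-m/2}\|Q_m(\varphi'H+\varphi F)\|_2 .$$
Finally, the rapid decay of $\hat\varphi$ gives $\|Q_m(\varphi Q_{m'}F)\|_2\lesssim2^{-|m-m'|}\|Q_{m'}F\|_2$. Hence $\|\varphi F\|_Y\lesssim\|F\|_Y$, which completes the proof. ∎

For $0\le l\le k$ put $\Lambda_{l,k}=1+\log\frac{k+1}{l+1}$. Note that $\Lambda_{k,k}=1$ and $\sum_{l\le k}\Lambda_{l,k}\le2(k+1)$.

**Lemma 5.** *Let $u_a=\mathcal G_aU_a$ and $v_b=\mathcal G_bV_b$, where $U_a,V_b\in Z$ have spatial frequencies in $[-1,1]$. Let $0\le l\le k$, and let $\mathcal P$ be any set of integer pairs with $|a|,|b|\lesssim2^k$ and $1+|a-b|\sim2^l$. Then*
$$\Big\|\sum_{(a,b)\in\mathcal P}u_av_b\Big\|_2\lesssim\Lambda_{l,k}\,2^{-l/2}\Big(\sum_{(a,b)\in\mathcal P}\|U_a\|_Z^2\|V_b\|_Z^2\Big)^{1/2}.$$
*The same bound holds for $\sum_{\mathcal P} u_a\bar v_b$ if $|a-b|\ge4$ on $\mathcal P$.*

*Proof.* Write $u_a^{\le m}=\mathcal G_aQ_{\le m}U_a$ and $u_a^m=\mathcal G_aQ_mU_a$, and likewise for $v_b$. In $L^2$ we have
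$$u_av_b=u_a^{\le l}v_b^{\le l}+\sum_{m>l}\big(u_a^mv_b^{\le m}+u_a^{\le m-1}v_b^m\big)=:\sum_{m\ge l}p^m_{ab}.$$
We decompose $u_a\bar v_b$ in the same way.

For $a\neq b$, the map $(t,x)\mapsto(x-2at,x-2bt)$ has Jacobian $2|a-b|$. Hence
$$\|\mathcal G_aU\cdot\mathcal G_bV\|_2\le|2(a-b)|^{-1/2}\|U\|_S\|V\|_S. \tag{6}$$
We use (6) when $m=l$ and $a\ne b$. In all other cases we use $L^2\times L^\infty$ and (4). This gives
$$\|p^l_{ab}\|_2\lesssim2^{-l/2}\|U_a\|_Z\|V_b\|_Z,\qquad\|p_{ab}^m\|_2\lesssim\frac{2^{-m/2}}{m+1}\|U_a\|_Z\|V_b\|_Z\quad(m>l).$$

Next we count overlaps of Fourier supports. The spacetime Fourier support of $u_a^{\le m}$ lies in
$$\{(\tau,\xi):\ |\xi-a|\le1,\ |\tau+\xi^2|\le2^{m+2}\}. \tag{7}$$
Suppose $(\tau,\xi)$ lies in the Fourier support of $p^m_{ab}$. Let $\xi_1=a+O(1)$ and $\xi_2=b+O(1)$ be the frequencies of the two factors.

* For $u_av_b$, we have $a+b=\xi+O(1)$ and $(\xi_1-\xi_2)^2=-2\tau-\xi^2+O(2^m)$. This leaves $O(2^{m-l})$ choices of $a-b$.
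* For $u_a\bar v_b$, we have $a-b=\xi+O(1)$, $|\xi|\sim2^l$ and $\xi(\xi_1+\xi_2)=-\tau+O(2^m)$. This leaves $O(2^{m-l})$ choices of $a+b$.

In both cases there are also at most $O(2^k)$ choices. So for fixed $m$ the supports overlap $O(\min(2^{m-l},2^k))$ times. The lemma now follows from Plancherel's theorem and
$$2^{-l/2}+\sum_{m>l}\frac{2^{-m/2}}{m+1}\min(2^{m-l},2^k)^{1/2}\lesssim2^{-l/2}\Big(1+\sum_{l<m\le k+l}\frac1{m+1}\Big)\lesssim2^{-l/2}\Lambda_{l,k}.\qquad∎$$

## 4. The trilinear estimate and local theory

For $u^j,u\in X$, write $u^j\rightsquigarrow u$ if $(u^j)$ is bounded in $X$ and $\Pi_nu^j\to\Pi_nu$ in $L^2_{t,x}\cap L^\infty_tL^2_x$ for every $n$. This implies convergence in $C_b(\mathbb R;H^{-1})$. For $u\in X$ we have $u^R\rightsquigarrow u$, because the multipliers $\varphi((D_x+n)/R)$ are uniformly bounded on $Z$.

**Proposition 6.** *For $u,v,w\in X$, the limit $\mathcal T(u,v,w)=\lim_{R\to\infty}\mathcal I(u^R\overline{v^R}w^R)$ exists in $C_b(\mathbb R;H^{-1})$. With $c=c(u)+c(v)+c(w)$,*
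$$c_n(\mathcal T(u,v,w))\lesssim[c]_1^2\,c_n^\sharp\qquad\text{for every }n. \tag{8}$$
*Consequently $\|\mathcal T(u,v,w)\|_X\lesssim\|u\|_X\|v\|_X\|w\|_X$. Moreover, $\mathcal T$ preserves the convergence $\rightsquigarrow$.*

*Proof.* We construct and estimate each frequency block of $\mathcal T$. By Galilean covariance it suffices to treat the block $n=0$. We use the notation $A_k,B,\varepsilon$ of Lemma 3(c).

Put $u_n=\Pi_nu$, and $u_D=\sum_{n\in D}u_n$ for $D\subset\mathbb Z$. Define
$$D_0=\{|n|\le16\},\qquad D_k=\{2^{k+3}<|n|\le2^{k+4}\}\quad(k\ge1),\qquad E_k=\{|n|\le2^{k+6}\}.$$
Then $\sum_{E_k}c_n^4=2^kA_k^4$ and $\sum_{E_k}c_n^2\lesssim2^kA_k^2$.

The term $\Pi_0(u_{n_1}\bar v_{n_2}w_{n_3})$ vanishes unless $|n_1-n_2+n_3|\le4$. By the symmetry between $u$ and $w$, it therefore suffices to sum
$$F_{l,k}=\Pi_0\big(u_{D_l}\,\overline{v_{E_k}}\,w_{D_k}\big),\qquad0\le l\le k.$$
Write $s=k+l$. We claim that
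$$\|F_{l,k}\|_2\lesssim2^{s/2}A_lA_k^2, \tag{9}$$
$$\|Q_{\le s}F_{l,k}\|_{L^2_xL^1_t}\lesssim\omega_{l,k}A_lA_k^2. \tag{10}$$
Here $\omega_{l,k}=1$ for $l\in\{0,k-1,k\}$, and $\omega_{l,k}=\Lambda_{l,k}/(k+1)$ otherwise. In particular $\sum_{l\le k}\omega_{l,k}\lesssim1$.

We will use that $\Pi_0$ maps $L^1_x$ to $L^2_x$. By Minkowski's inequality, this also gives
$$\|\Pi_0G\|_{L^2_xL^1_t}\lesssim\|G\|_{L^1_{t,x}}. \tag{11}$$

**Step 1: proof of (9).** For $k=0$, use (4). For $k\ge1$, only pairs in
$$\mathcal P=\{(n_1,n_2)\in D_l\times E_k:\ 2^{k+2}\le|n_1-n_2|\le2^{k+5}\}$$
contribute. Lemma 5, at separation $2^k$, gives
$$\Big\|\sum_{\mathcal P}u_{n_1}\bar v_{n_2}\Big\|_2\lesssim2^{l/2}A_lA_k. \tag{12}$$
Since $\|w_{D_k}\|_{L^\infty_tL^2_x}\lesssim2^{k/2}A_k$, estimate (9) follows.

**Step 2: proof of (10) for $l=0$.** For $k\le1$, use (11) and (4). For $k\ge2$, the contributing triples satisfy $|n_2-n_3|\le20$ and $|n_2|\sim|n_1-n_3|\sim2^k$. Let $g=g(x)\in L^2$. Cauchy–Schwarz and two applications of (6) give
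$$\iint|g\,u_{n_1}v_{n_2}w_{n_3}|\le\|g\,v_{n_2}\|_2\,\|u_{n_1}w_{n_3}\|_2\lesssim2^{-k}\|g\|_{L^2_x}\,c_{n_1}c_{n_2}c_{n_3}.$$
By duality and summation, $\|F_{0,k}\|_{L^2_xL^1_t}\lesssim A_0A_k^2$.

**Step 3: proof of (10) for $l\ge1$.** Split each block as $u_n=u_n^{\rm lo}+u_n^{\rm hi}$, where $u_n^{\rm lo}=\mathcal G_nQ_{\le s}\mathcal G_{-n}u_n$. Do the same for $v$ and $w$. By (4) and orthogonality in $x$, for $D\subset E_j$,
$$\|u_D^{\rm hi}\|_2+\|v_D^{\rm hi}\|_2+\|w_D^{\rm hi}\|_2\lesssim(k+1)^{-1}2^{(j-s)/2}A_j. \tag{13}$$
For contributing frequencies, with $\xi=\xi_1-\xi_2+\xi_3\in[-1,1]$, we have
$$|\xi^2-\xi_1^2+\xi_2^2-\xi_3^2|=2|\xi_1-\xi||\xi_3-\xi|\ge2^{s+5}.$$
By (7), the operator $Q_{\le s}\Pi_0$ therefore annihilates the product of the three low parts. The remainder is
$$u\bar vw^{\rm hi}+u^{\rm hi}\bar vw^{\rm lo}+u^{\rm lo}\overline{v^{\rm hi}}w^{\rm lo},$$
with the same frequency restrictions as in $F_{l,k}$. We bound each term using (11), Cauchy–Schwarz and (13).

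*First term.* By (12), it contributes $\lesssim(k+1)^{-1}A_lA_k^2$.

*Second term.* Only the set $\mathcal P'$ of pairs $(n_3,n_2)\in D_k\times E_k$ with $2^{l+2}\le|n_3-n_2|\le2^{l+5}$ contributes. We have $\sum_{\mathcal P'}c_{n_3}^2c_{n_2}^2\lesssim2^{l+k}A_k^4$, so Lemma 5 gives
$$\Big\|\sum_{\mathcal P'}w^{\rm lo}_{n_3}\bar v_{n_2}\Big\|_2\lesssim\Lambda_{l,k}2^{k/2}A_k^2 .$$
Also $\|u^{\rm hi}_{D_l}\|_2\lesssim(k+1)^{-1}2^{-k/2}A_l$. The contribution is thus $\lesssim\Lambda_{l,k}(k+1)^{-1}A_lA_k^2$.

*Third term.* Here $\|v^{\rm hi}_{E_k}\|_2\lesssim(k+1)^{-1}2^{-l/2}A_k$.

If $l\le k-2$, then $|n_1-n_3|\sim2^k$, and Lemma 5 gives $\|u_{D_l}^{\rm lo}w_{D_k}^{\rm lo}\|_2\lesssim2^{l/2}A_lA_k$. The contribution is $\lesssim(k+1)^{-1}A_lA_k^2$.

If $l\ge k-1$, partition $D_l\times D_k$ into sets on which $1+|n_1-n_3|\sim2^j$, for $0\le j\le k$. On the $j$-th set, $\sum c_{n_1}^2c_{n_3}^2\lesssim2^{j+l}A_l^2A_k^2$. Hence
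$$\|u_{D_l}^{\rm lo}w_{D_k}^{\rm lo}\|_2\lesssim\sum_{j\le k}\Lambda_{j,k}2^{l/2}A_lA_k\lesssim(k+1)2^{l/2}A_lA_k .$$
The contribution is $\lesssim A_lA_k^2$. This proves (10).

**Step 4: summation.** By (5), (9) and (10), $\|F_{l,k}\|_{\mathcal N}\lesssim A_lA_k^2$. Thus (2) gives
$$\sum_{l\le k}\|F_{l,k}\|_{\mathcal N}\lesssim\varepsilon^2B,\qquad\sum_{k>K}\sum_{l\le k}\|F_{l,k}\|_{\mathcal N}\lesssim\varepsilon^3\,\frac{\log(K+2)}{K+1}. \tag{14}$$

For the $Y$ norm, fix $m$. If $s\le m$, we use (9). If $s>m$, then $Q_m=Q_mQ_{\le s}$, and we use (10) with Bernstein's inequality in $t$. Since $A_lA_k^2\lesssim\varepsilon^2B(k+1)^{-2}$, we obtain
$$\sum_{l\le k}2^{-m/2}\|Q_mF_{l,k}\|_2\lesssim\varepsilon^2B\Big(\sum_{s\le m}2^{\frac{s-m}2}\sum_{s/2\le k\le s}\frac1{(k+1)^2}+\sum_{k>m/2}\frac{\sum_{l\le k}\omega_{l,k}}{(k+1)^2}\Big)\lesssim\frac{\varepsilon^2B}{m+1}.$$

By Lemma 4, the series $\sum\mathcal IF_{l,k}$ converges absolutely in $S$. Its terms are supported in $|t|\le2$, so it also converges in $L^2$. Its partial sums have $Z$ norm $\lesssim\varepsilon^2B$, and therefore so does its sum.

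Adding the symmetric terms and applying Galilean maps, we obtain for every $n$ a function $T_n(u,v,w)$ with $\|\mathcal G_{-n}T_n\|_Z\lesssim[c]_1^2c_n^\sharp$.

**Step 5: limits.** Suppose the three arguments converge in the sense $\rightsquigarrow$. Each $F_{l,k}$ is a finite sum of products of blocks, so it converges in $L^2$, and hence in $\mathcal N$. The tails are uniformly small by (14). Thus each $T_n$ converges in $L^2_{t,x}\cap L^\infty_tL^2_x$.

Apply this to $(u^R,v^R,w^R)$, for which $T_n=\Pi_n\mathcal I(u^R\overline{v^R}w^R)$. It follows that $\mathcal T$ exists and that $\Pi_n\mathcal T=T_n$. This proves (8) and the continuity statement. The bound in $X$ follows from (8) by normalising $u,v,w$ and using $\nu(c^\sharp)\lesssim\nu(c)$. ∎

**Proposition 7.** *There is $\varepsilon_1>0$ such that, for $\nu(f)<\varepsilon_1$, the equation*
$$u=\varphi(t)e^{it\Delta}f-2i\mu\,\mathcal T(u,u,u)$$
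*has a unique solution with $\|u\|_X\le C\varepsilon_1$. The map $f\mapsto u\in X$ is Lipschitz and real analytic for the norm $\nu$. It is also continuous from the $H^{-1}$ topology into $C_b(\mathbb R;H^{-1})$. On $(-1,1)$, the function $u$ solves (1) in the sense of Theorem 1. If $f\in\mathcal S$, it is the Schwartz solution on $[-1,1]$.*

*Proof.* Lemma 4 gives $\|\varphi(t) e^{it\Delta}f\|_X\lesssim\nu(f)$. Proposition 6, the contraction principle and the analytic implicit function theorem give the first two assertions.

If $f^j\to f$ in $H^{-1}$ within the ball, the cut-off free solutions converge in the sense $\rightsquigarrow$. By Proposition 6, so does every Picard iterate. The iterates converge in $X$ uniformly over the ball, which gives the $H^{-1}$ continuity.

Applying $\partial_t-i\Delta$ to the limit defining $\mathcal T$ shows that $|u^R|^2u^R$ converges in distributions for $|t|<1$, and that (1) holds there.

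Finally, let $f\in\mathcal S$ and consider the data $zf$ for $0\le z\le1$. For small $z$ the Picard iterates also converge in $C_tH^1$, so the fixed point is the classical solution on $[-1,1]$. Both solutions are real analytic in $z$ with values in $C([-1,1];H^{-1})$. For the classical solution this follows from the usual $H^1$ contraction argument and conservation of mass and energy. Hence they agree at $z=1$. ∎

## 5. Global theory

For $q\in\mathcal S$ and $\kappa>0$, consider the trace-class operator
$$\mathcal K_\kappa(q)=(\kappa-\partial)^{-1/2}q\,(\kappa+\partial)^{-1}\bar q\,(\kappa-\partial)^{-1/2}.$$
We use the following result of [KVZ, Proposition 4.3]. Along a Schwartz solution of (1), the quantity
$$\operatorname{Re}\sum_{j\ge1}\frac{(-\mu)^{j-1}}j\operatorname{tr}\mathcal K_\kappa^j=\mu\log|\det(1+\mu\mathcal K_\kappa)|$$
is conserved for all sufficiently large $\kappa$. Since $|\det(1+\mu\mathcal K_\kappa)|^2$ is real analytic in $\kappa>0$, it is conserved for every $\kappa>0$. We put
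$$\alpha(q)=\mu\log|\det(1+\mu\mathcal K_1(q))| .$$
This is given by the series above whenever $\|\mathcal K_1(q)\|_{\rm op}<1$.

**Lemma 8.** *Let $q\in\mathcal S$, $\varepsilon=\|q\|_{\mathcal M_1}$ and $B=b(q)_0^\sharp$. If $\varepsilon$ is below an absolute constant, then*
$$\Big|\alpha(q)-\int\frac{2|\hat q(\xi)|^2}{4+\xi^2}\,d\xi\Big|\lesssim\varepsilon^2B^2 .$$

*Proof.* Put $A_k=A_kb(q)(0)$, so that $\|\hat q\|_{L^2(|\xi|\le2^{k+1})}\lesssim2^{k/2}A_k$. We first prove three operator bounds, which hold equally for $\bar q$. Computing kernels in Fourier variables and using (2), we get
$$\|\langle D\rangle^{-1}q\langle D\rangle^{-1}\|_{\rm HS}^2=\int\frac{|\hat q|^2}{4+\xi^2}\,d\xi\lesssim B^2,$$
$$\|\langle D\rangle^{-1}q\langle D\rangle^{-1/2}\|_{\rm HS}^2\lesssim\int\frac{|\hat q|^2}{\langle\xi\rangle}\,d\xi\lesssim\sum_kA_k^2\lesssim\varepsilon B.$$
The third bound is
$$\|\langle D\rangle^{-1/2}q\langle D\rangle^{-1/2}\|_{\rm op}\lesssim\varepsilon .$$
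To see it, decompose $L^2$ into dyadic frequency shells. For $l\le k$, the blocks between shells $l$ and $k$ have Hilbert–Schmidt norm $\lesssim2^{-(k+l)/2}\cdot2^{l/2}\cdot2^{k/2}A_k\lesssim\varepsilon/(k+1)$. The matrix $(1+\max(k,l))^{-1}$ is bounded on $\ell^2$ by Hilbert's inequality. In particular, $\|\mathcal K_1\|_{\rm op}\lesssim\varepsilon^2$.

Next we exhibit a cancellation in the real part of each trace. For $s,s'\in[-1,1]$ let
$$W=(1-\partial^2)^{-1},\qquad R_s=(s+\partial)W,\qquad R'_{s'}=(s'-\partial)W,$$
and put $t_j(s,s')=\operatorname{tr}(R_s\,q\,R'_{s'}\,\bar q)^j$. We have
$$R_1=-R'_{-1}=(1-\partial)^{-1},\qquad R_1'=-R_{-1}=(1+\partial)^{-1}.$$
Thus $t_j(1,1)=\operatorname{tr}\mathcal K_1^j$. Taking adjoints and cycling the trace gives $t_j(-1,-1)=\overline{t_j(1,1)}$.

The kernel of $(1-\partial)^{-1}$ is $e^{x-y}\mathbf 1_{x<y}$. So $t_j(1,-1)$ is an integral over the empty set $x_1<\dots<x_{2j}<x_1$, and it vanishes. Similarly $t_j(-1,1)=0$. Therefore
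$$2\operatorname{Re}\operatorname{tr}\mathcal K_1^j=\int_{-1}^1\int_{-1}^1\partial_s\partial_{s'}t_j(s,s')\,ds\,ds'. \tag{15}$$
For $j=1$ this gives $\operatorname{Re}\operatorname{tr}\mathcal K_1=2\operatorname{tr}(WqW\bar q)=\int2|\hat q|^2(4+\xi^2)^{-1}d\xi$.

For general $j$, the integrand in (15) is a sum of $j^2$ terms $\operatorname{tr}(WT_pWT_{2j-p})$ with $p$ odd. Here $T_p$ denotes a product of $p$ factors $q$ or $\bar q$, separated by operators $R_s$ or $R'_{s'}$. The symbols of these operators are bounded by $\langle\xi\rangle^{-1}$. We claim that
$$\|\langle D\rangle^{-1}T_p\langle D\rangle^{-1}\|_{\rm HS}\le C^p\varepsilon^{p-1}B .$$
For $p=1$ this is the first operator bound. For $p\ge3$, use the second bound on the two outer factors and the third bound on the $p-2$ inner factors.

Since $W=\langle D\rangle^{-2}$, we conclude that $|\operatorname{Re}\operatorname{tr}\mathcal K_1^j|\le2j^2C^{2j}\varepsilon^{2j-2}B^2$. Summing over $j\ge2$ proves the lemma. ∎

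**Proposition 9.** *There are $\varepsilon_0,C_0>0$, with $C_0\varepsilon_0<\varepsilon_1$, such that every Schwartz solution with $\nu(u(0))<\varepsilon_0$ satisfies $\sup_t\nu(u(t))\le C_0\,\nu(u(0))$.*

*Proof.* The functional $\alpha$ is invariant under translations and constant phases. By Galilean invariance, $\alpha(e^{-inx}u(t))$ is therefore conserved for each $n\in\mathbb Z$. Moreover,
$$b_n(q)^2\lesssim\int\frac{2|\hat q(\xi)|^2}{4+(\xi-n)^2}\,d\xi\lesssim\big(b(q)_n^\sharp\big)^2 .$$
Let $h(t)=\nu(u(t))$. As long as $h(0)$ and $h(t)$ are small, Lemma 8 gives
$$b_n(u(t))\lesssim b(u(0))^\sharp_n+h(t)\,b(u(t))_n^\sharp\qquad\text{for all }n.$$
Taking the norm $\nu$ yields $h(t)\le Ch(0)+Ch(t)^2$. The function $h$ is continuous, since $\nu(f)\lesssim\|f\|_2$. A continuity argument finishes the proof. ∎

### Proof of Theorem 1

For any $f\in M_{2,\infty}$ there are $f^j\in\mathcal S$ with
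$$f^j\to f\ \text{ in }H^{-1},\qquad b_n(f^j)\le b_n(f)\ \text{ for all }n. \tag{16}$$
To construct them, approximate $\hat f$ on each interval $(n,n+1)$, $|n|\le j$, by a test function of no larger $L^2$ norm. Applying this to the difference between $f$ and the centre of $\mathcal B$ shows that $\mathcal B\cap\mathcal S$ is $H^{-1}$-dense in $\mathcal B$. So the extension is unique if it exists.

**Small data.** Let $\nu(f)<\varepsilon_0$, and let $u^j$ be the Schwartz solutions with data (16). By Proposition 7 they converge in $C([-1,1];H^{-1})$ to the local solution $u$. The norm $\nu$ is lower semicontinuous under $H^{-1}$ convergence, so Proposition 9 gives $\nu(u(t))\le C_0\nu(f)<\varepsilon_1$.

We can therefore restart at $t=\pm1,\pm2,\dots$ with the same sequence $u^j$. We obtain a global solution $u=\lim u^j$ with
$$\sup_{t\in\mathbb R}\nu(u(t))\le C_0\nu(f). \tag{17}$$
On a bounded time interval, the solution map is a finite composition of the maps of Proposition 7. Hence it is $H^{-1}$-continuous, and it is Lipschitz and analytic for $\nu$.

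**Scaling.** For an integer $\lambda\ge1$ let $f_\lambda(x)=\lambda^{-1}f(x/\lambda)$. This corresponds to the symmetry $u\mapsto\lambda^{-1}u(t/\lambda^2,x/\lambda)$, which preserves our notion of solution. We have
$$b_n(f_\lambda)^2=\frac1\lambda\sum_{\lambda n\le j<\lambda(n+1)}b_j(f)^2 .$$
So an average of $b(f_\lambda)^2$ over $N$ indices is an average of $b(f)^2$ over $\lambda N$ indices. It follows that
$$\lambda^{-1/2}\|f\|_{\mathcal M_\gamma}\le\|f_\lambda\|_{\mathcal M_\gamma}\le\|f\|_{\mathcal M_\gamma},\qquad\|f_\lambda\|_{\mathcal M_1}\le L(\lambda)^{1-\gamma}\|f\|_{\mathcal M_\gamma}. \tag{18}$$

In case (A), let $r$ be the radius of $\mathcal B$. Take the least $\lambda$ with $2rL(\lambda)^{1-\gamma}<\varepsilon_0$, and set $\delta=L(\lambda)^{1-\gamma}$. Then $\nu(f_\lambda)\le2\delta\|f\|_{\mathcal M_\gamma}<\varepsilon_0$ on $\mathcal B$, so the small-data theory applies. By (17) and (18),
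$$\|u(t)\|_{\mathcal M_\gamma}\le\lambda^{1/2}\delta^{-1}C_0\,\nu(f_\lambda)\le2C_0\lambda^{1/2}\|f\|_{\mathcal M_\gamma}.$$
Since $\lambda\lesssim\exp(Cr^{1/(\gamma-1)})$, the choice $r=2\|f\|_{\mathcal M_\gamma}$ gives the stated bound.

In case (B), take $\delta=0$ and $\varepsilon_*=\varepsilon_0/2$. The centre $g$ satisfies $\|g_\lambda\|_{\mathcal M_1}\lesssim\|g_\lambda\|_2=\lambda^{-1/2}\|g\|_2$. For large $\lambda$, (18) then gives $\nu(f_\lambda)<\varepsilon_0$ on $\mathcal B$, and the small-data theory applies again.

In both cases (16) is preserved by the scaling. So $u$ is the limit of the Schwartz solutions with data (16), whichever ball is used. Finally, if $f\in\mathcal M_\gamma^0$, Lipschitz dependence shows that $u$ is a locally uniform $\mathcal M_\gamma$-limit of Schwartz solutions. Thus $u\in C(\mathbb R;\mathcal M^0_\gamma)$. ∎

## 6. Proof of Theorem 2

For (a) and (b), we construct data whose transmission coefficient is very small. Once the solution has dispersed, conservation of this coefficient forces its Fourier transform to be large.

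Let $\mu=1$. For $q\in\mathcal S$ and $\kappa\ge0$, solve
$$\psi'=\begin{pmatrix}0&q\\ \bar q&-2\kappa\end{pmatrix}\psi,\qquad\psi(-\infty)=\begin{pmatrix}1\\0\end{pmatrix}, \tag{19}$$
and put $a_\kappa(q)=\psi_1(+\infty)$. This is the reciprocal of the Zakharov–Shabat transmission coefficient at $i\kappa$. It is conserved along Schwartz solutions of (1); see [ZS, KT].

**Lemma 10.** *Let $u$ be a defocusing Schwartz solution with datum $f$. Put $V=\|xf\|_2^2$ and $E=\|f'\|_2^2+\|f\|_4^4$. For $\kappa\ge1$ and $t\ne0$,*
$$\log|a_\kappa(f)|\le C\|u(t)\|_{M_{2,\infty}}^2+\frac{\sqrt{VE}}{2\kappa^3|t|}.$$

*Proof.* Let $q=u(t)$. From (19), $(|\psi_1|^2-|\psi_2|^2)'=4\kappa|\psi_2|^2\ge0$. So $m=\psi_2/\psi_1$ is well defined and $|m|<1$. It satisfies $m'+2\kappa m=\bar q-qm^2$. With $k(x)=e^{-2\kappa x}\mathbf 1_{x>0}$, we therefore have
$$m=k*(\bar q-qm^2),\qquad\log|a_\kappa(q)|=\operatorname{Re}\int qm\,dx .$$
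In particular $|m|\le2k*|q|$, so $\|m\|_4\le\kappa^{-1}\|q\|_4$. Plancherel's theorem and the inequalities of Hölder and Young now give
$$\Big|\log|a_\kappa(q)|-\int\frac{2\kappa|\hat q(\xi)|^2}{4\kappa^2+\xi^2}\,d\xi\Big|\le\frac1{2\kappa}\|q\|_4^2\|m\|_4^2\le\frac{\|q\|_4^4}{2\kappa^3}.$$
The integral is $\lesssim\|q\|^2_{M_{2,\infty}}$, uniformly in $\kappa\ge1$.

It remains to show that $\|u(t)\|_4^4\le\sqrt{VE}/|t|$. By time reversal we may take $t>0$. The pseudoconformal law [Ca, §7.2] states that
$$G(t)=\|(x+2it\partial_x)u\|_2^2+4t^2\|u\|_4^4\quad\text{satisfies}\quad G'(t)=4t\|u\|_4^4 .$$
By energy conservation, $\|u\|_4^4\le E$. Hence $G'\le\min(4tE,\,G/t)$.

Let $t_0=\sqrt{V/E}$. For $t\le t_0$ the claim follows from $\|u\|_4^4\le E$. For $t\ge t_0$ we have $4t\|u\|_4^4\le G(t)/t\le G(t_0)/t_0\le3\sqrt{VE}$. ∎

**The data.** Fix a smooth odd function $g$ supported in $\frac12<|x|<1$, with $g\ge0$ for $x>0$ and $\int_0^\infty g=1$. Fix a smooth $h\ge0$ supported in $|x|<\frac12$, with $\int h=1$. For a large even perfect square $J$, let
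$$f(x)=\sum_{J_0<j\le J}\rho_j2^jg(2^jx)+\frac iJ\,2^Jh(2^Jx),\qquad\Theta=\sum_{J_0<j\le J}\rho_j .$$
We make the following choices.

* For (a): $J_0=3J/4$, $\rho_j=4J^{-1}\log J$ and $\kappa=2^{2J/3}$.
* For (b): $J_0=\sqrt J$, $\rho_j=2/j$ and $\kappa=1$.

The summands of $f$ have disjoint supports inside $|x|\le2^{-J_0}$. In both cases
$$\Theta=\log J+O(1),\qquad\|f\|_1=2\Theta+J^{-1},\qquad V\lesssim1,\qquad E\lesssim2^{3J}.$$

Let $\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\tau=\begin{pmatrix}0&i\\-i&0\end{pmatrix}$. These matrices anticommute, and $\sigma^2=\tau^2=1$. From left to right, $f$ is real with integral $-\Theta$, then imaginary with integral $i/J$, then real with integral $\Theta$. So at $\kappa=0$ the transfer matrix of (19) is
$$e^{\Theta\sigma}e^{\tau/J}e^{-\Theta\sigma}=\cosh(1/J)+\sinh(1/J)\,e^{2\Theta\sigma}\tau .$$
Its upper left entry is
$$a_0(f)=\cosh(1/J)-i\sinh(1/J)\sinh(2\Theta).$$
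Hence $|a_0(f)|\gtrsim J$. Comparing the iterated-integral series for (19) on $|x|\le2^{-J_0}$ gives
$$|a_\kappa(f)-a_0(f)|\le e^{\|f\|_1}\big(e^{4\kappa2^{-J_0}}-1\big)\lesssim J^2\kappa2^{-J_0}\longrightarrow0 .$$
By Lemma 10, therefore,
$$C\|u(t)\|_{M_{2,\infty}}^2\ge\log J-C-C\,2^{3J/2}\kappa^{-3}|t|^{-1}. \tag{20}$$
On the other hand, since $g$ has mean zero,
$$|\hat f(\xi)|\lesssim\sum_{J_0<j\le J}\rho_j\min\Big(\frac{|\xi|}{2^j},\frac{2^j}{|\xi|}\Big)+\frac1J\min\Big(1,\frac{2^J}{|\xi|}\Big). \tag{21}$$

**Proof of (a).** By (21), $|\hat f(\xi)|\lesssim J^{-1}(\log J)\min(1,2^J/|\xi|)$. Lemma 3(a) gives $\|f\|_{\mathcal M_\gamma}\lesssim J^{\gamma-1}\log J$. For $|t|\ge2^{-J/2}$, the right side of (20) is at least $\log J-O(1)$.

**Proof of (b).** By (21), $|\hat f(\xi)|\lesssim1/\log(2+|\xi|)$, so $\|f\|_{\mathcal M_1}\lesssim1$. Now take $t=2^{3J/2}$ in (20).

**Proof of (c).** A $C^3$ extension would imply $\|w\|_{\mathcal M_\gamma}\lesssim\|f\|_{\mathcal M_\gamma}^3$ for all $f\in\mathcal S$, where
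$$w=\int_0^te^{i(t-s)\Delta}\big(|e^{is\Delta}f|^2e^{is\Delta}f\big)\,ds.$$
For a large integer $N$, choose a smooth $\hat f$ with $\mathbf 1_{[N,N^2]}\le\hat f\le\mathbf 1_{[1,2N^2]}$. Then $\|f\|_{\mathcal M_\gamma}\lesssim(\log N)^\gamma$. For $-N\le\xi\le0$,
$$\operatorname{Im}\big(e^{it\xi^2}\hat w(\xi)\big)=\frac1{2\pi}\iint\frac{1-\cos(2tyz)}{2yz}\,\hat f(\xi+y)\hat f(\xi+y+z)\hat f(\xi+z)\,dy\,dz .$$
The integrand is nonnegative, because $y,z>0$ on its support. For $y,z\in[2N,N^2/2]$ the three factors $\hat f$ equal $1$, and
$$\int_{2N}^{N^2/2}\frac{1-\cos(2tyz)}y\,dy=\log\frac N4+O\Big(\frac1{|t|N^2}\Big).$$
Hence $|\hat w|\gtrsim(\log N)^2$ on $[-N,0]$, and so $\|w\|_{\mathcal M_\gamma}\gtrsim(\log N)^{2+\gamma}$. Letting $N\to\infty$ forces $2+\gamma\le3\gamma$, that is, $\gamma\ge1$. ∎
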